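\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}[1]{\,\mathrm d#1}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\indic}{\mathbf 1}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Ding--Song--Sun inequality via folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.8em}

\begin{abstract}
We give a short, self-contained proof of the Ding--Song--Sun inequality for
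ferromagnets on finite graphs with potentials in the Ellis--Monroe--Newman
class. We obtain it by differentiating a stronger inequality: the product
$Z(g+k-l)Z(g-k+l)Z(k+l)^2$ of partition functions does not decrease when
the fields $k$ and $l$ are replaced by their coordinatewise absolute values.
Under the heat flow of a single spin, the fourth root of such a product
solves one scalar equation, and a second-derivative test closes an
induction. No other correlation inequality is used.
\end{abstract}

\section{Introduction and main result}

The inequality of Ding, Song and Sun \cite{DSS23} says that an Ising
ferromagnet responds most strongly to a nonnegative change of field when no
other field is present. In particular, no external field, whatever its signs,
can raise the truncated two-point function above its value at zero field.
Abdelghani, Bauerschmidt, Bodineau and Dagallier \cite{ABBD26} and Ho
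\cite{Ho26} extended the inequality to continuous spins with the potentials of
Ellis, Monroe and Newman \cite{EMN76}. We give a simpler proof of this
extension, in the full generality of \cite[Theorem~1.3]{Ho26}.

The main step is to change the statement. In place of one inequality for each
magnetization, we prove a single inequality for the partition function, in
which all fields may have arbitrary signs. We call it folding. For a
single-site weight, folding is an integrated form of the hypothesis on the
potential. It passes from the weights to the partition function by a heat flow
in one spin at a time. Along this flow the two sides solve the same scalar
equation and vanish at infinity, so it is enough to compare them at a maximum
point of their difference.

\paragraph{Related work.}
The proofs in \cite{ABBD26,Ho26} evolve a vector of magnetization deficits,
which solves a parabolic system. Both need the FKG inequality \cite{FKG71} to
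make the system cooperative, and bounds on its coefficients to apply a maximum
principle on an unbounded domain. In addition, \cite{ABBD26} uses a spectral
gap estimate, while \cite{Ho26} uses the one-site GHS inequality of
\cite{EMN76} and a rank-one interpolation of the couplings followed by a
limit. None of these ingredients is needed here.

We do keep the outline of the earlier proofs. The double induction comes from
\cite[Section~2]{DSS23}. Heat flow from pinned spins, with boundary data
supplied by that induction, comes from \cite{ABBD26}. Bounded spins and a flow
in a single direction are used in \cite{Ho26}. Our comparison lemma follows
Borell's heat-flow method \cite{Bor03}, in the form given by Barthe and Huet
\cite{BH09}; for inequalities of Pr\'ekopa--Leindler type with several functions
on each side, see \cite{CM17}. The linear forms in \eqref{eq:bracket} are those
of the four-replica rotation in \cite{EM75,EMN76}, with two replicas set
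equal. The contribution of this note is the folding inequality and the
observation that it is governed by the scalar equation \eqref{eq:pde}.

\subsection{Setting and statement}

Let $V$ be a finite set of vertices, with couplings $J_{uv}=J_{vu}\geq0$ for
$u\neq v$; a missing edge has coupling zero. Inequalities between vectors and
absolute values of vectors are taken coordinatewise, and $(e_v)_{v\in V}$ is
the standard basis of $\R^V$. Given weights $\rho_v\colon\R\to[0,\infty)$, the
partition function in the field $f\in\R^V$ is
\begin{equation}
\label{eq:Z}
 Z(f)=\int_{\R^V}
 \exp\Bigg\{\sum_{\{u,v\}}J_{uv}x_ux_v+\sum_vf_vx_v\Bigg\}
 \prod_v\rho_v(x_v)\dd{x},
\end{equation}
where the first sum runs over unordered pairs. If $V$ is empty, then $Z=1$.
A Laplace transform that is finite on all of $\R^V$ is smooth and may be
differentiated under the integral. In that case the magnetizations and
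covariances of the Gibbs measure are
\[
 m_o(f)=\partial_{f_o}\log Z(f),\qquad
 \Cov_f(x_o,x_v)=\partial_{f_v}m_o(f).
\]

\begin{definition}
\label{def:class}
An \emph{EMN weight} is a function $\rho=\indic_{(-L,L)}e^{-U}$, where
$0<L\leq\infty$, the potential $U\in C^1((-L,L))$ is even, and $U'$ is convex
on $[0,L)$.
\end{definition}

\begin{remark}
Up to normalization, the integrable EMN weights are the single-site densities
of \cite[Definition~1.1]{Ho26}. Normalization affects none of the statements
below. The $\varphi^4$ and sinh-Gordon models are covered, and both $L$ and $U$
may depend on the vertex.
\end{remark}

\begin{theorem}[Ding--Song--Sun inequality]
\label{thm:dss}
Let every $\rho_v$ be an EMN weight, and let $Z$ be finite on $\R^V$. For all
$o\in V$, $g\in\R^V$ and $h\in[0,\infty)^V$,
\begin{equation}
\label{eq:dss}
 m_o(g+h)-m_o(g-h)\leq 2m_o(h)=m_o(h)-m_o(-h).
\end{equation}
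\end{theorem}

To state the stronger inequality, define for any $F\colon\R^n\to[0,\infty)$
\begin{equation}
\label{eq:bracket}
 [F](g,k,l)=F(g+k-l)\,F(g-k+l)\,F(k+l)^2.
\end{equation}
We say that $F$ \emph{folds} if
\begin{equation}
\label{eq:fold}
 [F](g,k,l)\leq[F](g,\abs{k},\abs{l})
 \qquad\text{for all }g,k,l\in\R^n.
\end{equation}

\begin{theorem}[Folding inequality]
\label{thm:fold}
Under the hypotheses of Theorem~\ref{thm:dss}, the partition function folds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dss} from Theorem~\ref{thm:fold}]
Put $\psi(\varepsilon)=\log[Z](g,h,\varepsilon e_o)$. Since $h\geq0$, folding
gives $\psi(-\varepsilon)\leq\psi(\varepsilon)$ for $\varepsilon>0$. Hence
\[
 0\leq\psi'(0)=-m_o(g+h)+m_o(g-h)+2m_o(h).
\]
The equality in \eqref{eq:dss} holds because $Z$ is even.
\end{proof}

As in \cite{DSS23}, the bound on the two-point function follows at once.

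\begin{corollary}
Under the same hypotheses, $\Cov_g(x_o,x_v)\leq\Cov_0(x_o,x_v)$ for all
$g\in\R^V$ and $o,v\in V$.
\end{corollary}

\begin{proof}
The two sides of \eqref{eq:dss} vanish at $h=0$. Compare their derivatives
there in the direction $e_v$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:fold}.

\section{One-site folding and convexity}

The hypothesis on the potential is used only through the next lemma. The
pointwise bound \eqref{eq:midpoint} in its proof also appears in
\cite[Section~1]{ABBD26}.

\begin{lemma}
\label{lem:one-site}
Every EMN weight folds.
\end{lemma}

\begin{proof}
Let $s,a,b\in\R$, and put $w=\abs{a-b}$ and $z=\abs{a+b}$. Since $\rho$ is
even, we may assume $s\geq0$, and
$[\rho](s,a,b)=\rho(s+w)\rho(s-w)\rho(z)^2$. If $ab\geq0$, replacing $(a,b)$ by
$(\abs a,\abs b)$ changes neither $w$ nor $z$. If $ab<0$, then $z<w$ and the
replacement exchanges them. So we must show that
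\[
 \rho(s+w)\rho(s-w)\rho(z)^2\leq\rho(s+z)\rho(s-z)\rho(w)^2
 \qquad(0\leq z<w).
\]
The left side vanishes unless $s+w<L$. In that case all arguments lie in
$(-L,L)$, and it suffices that $U(s+r)+U(s-r)-2U(r)$ be nondecreasing in
$r\in[0,w]$. As $U'$ is odd, this means
\begin{equation}
\label{eq:midpoint}
 U'(r+s)+U'(r-s)\geq2U'(r).
\end{equation}
For $r\geq s$, this is convexity of $U'$ on $[0,L)$. For $r<s$, convexity and
$U'(0)=0$ give
\[
 U'(s+r)-U'(s-r)\geq U'(2r)-U'(0)\geq2U'(r).\qedhere
\]
\end{proof}

Gaussian factors have no effect on folding. Indeed, $[F_1F_2]=[F_1][F_2]$, and
for $c\in\R$ the expression
\begin{equation}
\label{eq:gaussian}
 [e^{cx^2}](s,a,b)=e^{c(2s^2+4a^2+4b^2)}
\end{equation}
does not depend on the signs of $a$ and $b$.

For partition functions, folding implies a monotone version of itself.

\begin{lemma}
\label{lem:box}
If a partition function $Z\colon\R^V\to(0,\infty)$ folds, then
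$[Z](g,k,l)\leq[Z](g,k^*,l^*)$ whenever $\abs k\leq k^*$ and
$\abs l\leq l^*$.
\end{lemma}

\begin{proof}
By H\"older's inequality $\log Z$ is convex, so $\log[Z](g,k,l)$ is convex in
$(k,l)$. Its maximum over the box $\{\abs k\leq k^*,\ \abs l\leq l^*\}$ is
therefore attained at a corner. There $\abs k=k^*$ and $\abs l=l^*$, and
\eqref{eq:fold} applies.
\end{proof}

\section{Heat flow and maximum principle}

\subsection{Reduction to bounded spins}

Call a weight \emph{admissible} if it is continuous, has compact support, is
not identically zero, and folds. By \eqref{eq:gaussian}, multiplication by
$e^{cx^2}$ preserves admissibility for every $c\in\R$.

It suffices to prove that $Z$ folds when all weights are admissible. To see
this, take an EMN weight $\rho$ and numbers $0<M_N<L$ tending to $L$, and set
\[
 \rho^{(N)}(x)=\rho(x)\,\bigl(1-x^2/M_N^2\bigr)_+^{1/N}.
\]
The new factor adds $2x/(N(M_N^2-x^2))$ to $U'$, and this function is convex on
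$[0,M_N)$. Thus $\rho^{(N)}$ is a continuous EMN weight with compact support,
and it is admissible by Lemma~\ref{lem:one-site}. Also $\rho^{(N)}\leq\rho$ and
$\rho^{(N)}\to\rho$ pointwise. If we make this approximation at every vertex,
the partition functions converge by dominated convergence, and
\eqref{eq:fold} passes to the limit.

\subsection{Heat flow and preservation of order}

Let $\gamma_t(y)=(2\pi t)^{-1/2}e^{-y^2/(2t)}$. A \emph{heat mean} is a function
on $[0,1]\times\R^3$ of the form
\[
 Q(t,s,a,b)=\bigl(u_1(t,s+a-b)\,u_2(t,s-a+b)\,u_3(t,a+b)^2\bigr)^{1/4},
\]
where each $u_i(0,\cdot)$ is continuous, nonnegative, compactly supported and
not identically zero, and $u_i(t,\cdot)=\gamma_t*u_i(0,\cdot)$ for $t>0$.

A heat mean is continuous, and it is smooth and positive for $t>0$. It tends to
zero as $(s,a,b)\to\infty$, uniformly in $t$. This is because each $u_i$ is
bounded and vanishes at infinity uniformly in $t$, and
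$(s,a,b)\mapsto(s+a-b,s-a+b,a+b)$ is an invertible linear map.

\begin{lemma}[Preservation of order]
\label{lem:order}
Let $Q$ and $R$ be heat means. If
\begin{equation}
\label{eq:order}
 Q(t,s,a,b)\leq R(t,s,\abs a,\abs b)
\end{equation}
holds whenever $t=0$ and whenever $a=b=0$, then it holds on all of
$[0,1]\times\R^3$.
\end{lemma}

\begin{proof}
Subscripts $t,s,a,b$ denote partial derivatives. For $t>0$, put $q=\log Q$ and
$\eta_i=\partial_y\log u_i(t,y)$. The heat equation reads
$2\partial_t\log u_i=\eta_i'+\eta_i^2$. Evaluating each $\eta_i$ at the argument
of $u_i$, we have
\begin{gather*}
 4q_s=\eta_1+\eta_2,\qquad
 4q_a=\eta_1-\eta_2+2\eta_3,\qquad
 4q_b=-\eta_1+\eta_2+2\eta_3,\\
 4q_{aa}=4q_{bb}=\eta_1'+\eta_2'+2\eta_3'.
\end{gather*}
Therefore
$2q_t=q_{aa}+\frac14(\eta_1^2+\eta_2^2+2\eta_3^2)=q_{aa}+2q_s^2+q_a^2+q_b^2$.
In terms of $Q$,
\begin{equation}
\label{eq:pde}
 2Q_t=Q_{aa}+\frac{2Q_s^2+Q_b^2}{Q}=Q_{bb}+\frac{2Q_s^2+Q_a^2}{Q}.
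\end{equation}
The same equations hold for $R$.

Suppose that \eqref{eq:order} fails somewhere. For small $\delta>0$, the function
\[
 Q(t,s,a,b)-R(t,s,\abs a,\abs b)-\delta t
\]
then takes a positive value, so it attains a positive maximum. By hypothesis, a
maximum point has $t>0$ and $(a,b)\neq(0,0)$. Since \eqref{eq:pde} is symmetric
in $a$ and $b$, we may assume $a\neq0$. Evaluate $Q$ and its derivatives at this
point, and $R$ and its derivatives at $(t,s,\abs a,\abs b)$. Maximality gives
\[
 Q>R>0,\qquad Q_t\geq R_t+\delta,\qquad Q_s=R_s,\qquad
 Q_{aa}\leq R_{aa},\qquad\abs{Q_b}\leq\abs{R_b}.
\]
The last relation is an equality if $b\neq0$. If $b=0$, it holds because the two
one-sided derivatives in $b$ give $\pm Q_b\leq R_b$. Now \eqref{eq:pde} yields
$Q_t\leq R_t$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:fold}}

We prove $[Z](g,k,l)\leq[Z](g,\abs k,\abs l)$, for all couplings, admissible
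weights and fields, by lexicographic induction on
\[
 (n,p)=\bigl(\abs V,\ \#\{v\in V:(k_v,l_v)\neq(0,0)\}\bigr).
\]
If $p=0$, the two sides coincide. This includes the case $n=0$.

Let $p\geq1$, and choose $v$ with $(k_v,l_v)\neq(0,0)$. We write vectors as
$g=(g_v,\hat g)$, where $\hat g$ is the restriction to $V\setminus\{v\}$. Let
$\hat Z$ be the partition function of the model with $v$ deleted, and let
$j=(J_{uv})_{u\neq v}\geq0$. For $y\in\R$ and $f\in\R^{V\setminus\{v\}}$, define
\[
 F_0(y,f)=e^{y^2/2}\rho_v(y)\,\hat Z(f+yj),\qquad
 F_t(\cdot,f)=\gamma_t*F_0(\cdot,f)\quad(0<t\leq1).
\]
Since $\gamma_t(y-x)=\gamma_t(y)e^{xy/t-x^2/(2t)}$, we have
\begin{equation}
\label{eq:tilt}
 F_t(y,f)=\gamma_t(y)\,Z^{(t)}(y/t,f)\qquad(0<t\leq1),
\end{equation}
where $Z^{(t)}$ is the partition function \eqref{eq:Z} with $\rho_v$ replaced by
the admissible weight $e^{(1-1/t)x^2/2}\rho_v(x)$. In particular, $Z^{(1)}=Z$.
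The functions
\begin{align*}
 Q(t,s,a,b)&=[F_t]\bigl((s,\hat g),(a,\hat k),(b,\hat l)\bigr)^{1/4},\\
 R(t,s,a,b)&=[F_t]\bigl((s,\hat g),(a,\abs{\hat k}),(b,\abs{\hat l})\bigr)^{1/4}
\end{align*}
are heat means. We check the two hypotheses of Lemma~\ref{lem:order}.

\paragraph{Initial time.}
Put $\tilde\rho(y)=e^{y^2/2}\rho_v(y)$. Then
\begin{align*}
 Q(0,s,a,b)^4
 &=[\tilde\rho](s,a,b)\;
   [\hat Z]\bigl(\hat g+sj,\ \hat k+aj,\ \hat l+bj\bigr),\\
 R(0,s,\abs a,\abs b)^4
 &=[\tilde\rho](s,\abs a,\abs b)\;
   [\hat Z]\bigl(\hat g+sj,\ \abs{\hat k}+\abs aj,\ \abs{\hat l}+\abs bj\bigr).
\end{align*}
The first factors are in the required order because $\tilde\rho$ folds. The
function $\hat Z$ folds by the induction hypothesis on $n$. Since $j\geq0$,
Lemma~\ref{lem:box} and the triangle inequality put the second factors in the
same order. Thus \eqref{eq:order} holds at $t=0$.

\paragraph{The axis $a=b=0$.}
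Let $t>0$. By \eqref{eq:tilt} and \eqref{eq:gaussian}, the fourth powers of the
two sides of \eqref{eq:order} have the common positive factor
$[\gamma_t](s,a,b)$. After it is cancelled, \eqref{eq:order} becomes the folding
inequality for $Z^{(t)}$ at the three fields
\begin{equation}
\label{eq:fields}
 (s/t,\hat g),\qquad(a/t,\hat k),\qquad(b/t,\hat l).
\end{equation}
When $a=b=0$, this is an instance of the claim with parameters $(n,p-1)$, so it
holds by induction.

\paragraph{Final time.}
Lemma~\ref{lem:order} now gives \eqref{eq:order} everywhere. Take
$(t,s,a,b)=(1,g_v,k_v,l_v)$. Then $Z^{(t)}=Z$ and the fields \eqref{eq:fields}
are $g,k,l$, so
\[
 [Z](g,k,l)\leq[Z](g,\abs k,\abs l).
\]
This proves Theorem~\ref{thm:fold}, and with it
Theorem~\ref{thm:dss}.\hfill$\square$

\end{document}
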